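# Flat injectivity, ultraproducts and stably compact toposes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Liberti proved that coherent toposes are right Kan injective with respect to flat embeddings, and asked for a converse. We show that every Grothendieck topos has a flat embedding into a coherent topos, and deduce that the injective toposes are exactly the retracts of coherent toposes. The same argument proves the corresponding conjectures of Di Liberti and Ye for regular, finitary disjunctive and disjunctive logic. We then characterise the retracts of coherent toposes by three intrinsic finiteness axioms, by injectivity for localic embeddings alone, and by representability of ultraproducts of points. Finally, we construct a spatial topos that is right Kan injective for all Stone–Čech embeddings but is not a retract of a coherent topos.

## 1. Introduction

### 1.1. Conventions

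Topos means Grothendieck topos, and we assume the axiom of choice. *Lex* means finite-limit-preserving. A *cover* is a jointly epic family. A 2-cell $f\Rightarrow g$ of geometric morphisms is a natural transformation $f^*\to g^*$. We identify points with their inverse image functors. For a set-valued functor $M$, a map $u:A\to B$ and $a\in M(A)$, we write $ua$ for $M(u)(a)$.

Let $f:\mathcal L\to\mathcal M$ be a geometric morphism. A topos $\mathcal E$ is *injective* for $f$ if every $x:\mathcal L\to\mathcal E$ is isomorphic to some $hf$. It is *right Kan injective* for $f$ if every $x$ has a right Kan extension $h$ along $f$ whose counit $hf\Rightarrow x$ is invertible. A right Kan extension $h$ is *pointwise* [DLY, §2] if the induced map $x_*\to h_*f_*$ exhibits $h_*$ as the left Kan extension of $x_*$ along $f_*$ among lex functors.

The topos $\mathcal E$ is a *retract* of $\mathcal F$ if there are $j:\mathcal E\to\mathcal F$ and $r:\mathcal F\to\mathcal E$ with $rj\cong1$. It is a *coadjoint retract* if these can be chosen so that $r^*\dashv j^*$ with invertible unit.

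### 1.2. Previous results

A geometric morphism is *flat* if its direct image preserves finite coproducts and epimorphisms. The main theorem of [DL] (Theorem 1.3.4; see also [DLY]) says that coherent toposes are right Kan injective for flat embeddings. In the converse direction, [DL, Proposition 1.3.8] shows that such an injective topos admits a surjection from a spatial coherent topos. The following questions are left open in [DL, Remark 1.3.7, §2 and §4.1].

* Is every such injective topos a retract of a coherent topos? Which toposes embed flatly in a coherent one?
* Does a smaller class of embeddings suffice, for instance the embeddings $\mathrm{Sh}(L)\to\mathrm{Sh}(\mathrm{Idl}\,L)$ of a locale into its ideal completion?
* Do the Stone–Čech embeddings $\mathbf{Set}^I\to\mathrm{Sh}(\beta I)$ suffice?

Di Liberti and Ye [DLY] extended the injectivity theorem to all flat morphisms and to other fragments of geometric logic. They obtained converses for essentially algebraic logic, with or without falsum, building on Johnstone [J1]. They conjectured converses for coherent, regular, finitary disjunctive and disjunctive logic.

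Di Liberti, Tarantino and Ye developed this framework further [DTY1, DTY2]. They proved conceptual completeness for several fragments, but left these converses open [DTY1, §1.1]. They also asked there whether the mere existence of right Kan extensions makes a topos a coadjoint retract of a classifying topos of the fragment. The revised version of [DL], which cites all these papers, still lists the questions above as open.

For locales the answer is classical. The injectives for flat embeddings of locales are the retracts of coherent locales, that is, the stably compact locales [J2, CS].

### 1.3. New results

Let $\Lambda$ be a row of the following table.

| $\Lambda$ | $\Lambda$-covers in a topos | a $\Lambda$-functor is lex and preserves | $\Lambda$-morphisms in [DL, DLY] |
|---|---|---|---|
| coherent | finite covers | finite coproducts and epimorphisms | flat |
| $\sigma$-coherent | countable covers | finite colimits | strongly flat |
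| regular | single epimorphisms | epimorphisms | matte |
| finitary disjunctive | finite coproduct cocones | finite coproducts | pure |
| disjunctive | small coproduct cocones | small coproducts | $\mathcal H_{\rm inn}$ |

A *$\Lambda$-morphism* is a geometric morphism whose direct image is a $\Lambda$-functor. A *$\Lambda$-topos* is a topos $\mathrm{Sh}(D,J)$, where $D$ is small with finite limits and $J$ is generated by families that become $\Lambda$-covers in $\mathrm{Sh}(D,J)$. These are the classifying toposes of theories in the given fragment.

**Theorem A.** *Every topos admits a $\Lambda$-embedding into a $\Lambda$-topos. For a topos $\mathcal E$, the following are equivalent.*

1. *$\mathcal E$ is injective for $\Lambda$-embeddings.*
2. *$\mathcal E$ is right Kan injective for $\Lambda$-embeddings.*
3. *Morphisms into $\mathcal E$ have pointwise right Kan extensions along all $\Lambda$-morphisms.*
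4. *$\mathcal E$ is a retract of a $\Lambda$-topos.*
5. *$\mathcal E$ is a coadjoint retract of a $\Lambda$-topos.*

The direction from (5) to (1)–(3) is essentially that of [DL, DLY]. The embedding theorem and the converses are new. In particular, (3)⇔(5) proves the four descriptions of injective toposes conjectured in [DLY].

In the coherent case we can identify these toposes without reference to an ambient topos.

**Definition 1.1.** A map $u:A\to B$ in a topos is *bounded* if, whenever $B$ is a directed union of subobjects, $u$ factors through one of them. It is *separating* if, for every bounded $k:K\to K'$ and all $f,g:K'\to A$ with $fk=gk$, the induced map $K\to\mathrm{Eq}(uf,ug)$ is bounded. A topos is *stably compact* if:

* **(S1)** every object is covered by bounded maps;
* **(S2)** the identity of $1$ is bounded, and $u\times v$ is bounded whenever $u$ and $v$ are;
* **(S3)** every object is covered by separating maps.

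Lehner [L] uses the same name for a condition on $\infty$-toposes. We do not compare the two notions.

**Definition 1.2.** Given points $(x_i)_{i\in I}$ of $\mathcal E$ and an ultrafilter $U$ on $I$, their *ultraproduct* is the functor
$$N=\int_Ux_i:\mathcal E\to\mathbf{Set},\qquad N(B)=\operatorname*{colim}_{I'\in U}\prod_{i\in I'}x_i(B).$$
We use the same integral notation for arbitrary set-valued functors. An ultraproduct of points is lex and preserves finite covers, but need not be a point. If the $N_s$ are ultraproducts of points, then so is $\int_VN_s$, for the sum ultrafilter.

A *limit* of $N$ is a point $q$ with a natural transformation $q\to N$. Morphisms of limits are transformations over $N$. We say that $\mathcal E$ has *representable ultraproducts* if every $N$ has a terminal limit $\rho N\to N$, and the maps
$$\mathrm{Nat}\Big(p,\int_V\rho N_s\Big)\longrightarrow\mathrm{Nat}\Big(p,\int_VN_s\Big)$$
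are bijective for all points $p$, ultraproducts $(N_s)_{s\in S}$ and ultrafilters $V$ on $S$.

The transformations $q\to N$ are the arrows of the virtual ultracategory of points [S, H, GMT]. Our condition says that universal arrows exist and are closed under composition.

**Theorem B.** *For coherent $\Lambda$, conditions (1)–(5) are also equivalent to each of the following.*

6. *$\mathcal E$ is injective for those embeddings $\mathrm{Sh}(L)\to\mathrm{Sh}(\mathrm{Idl}\,L)$, with $L$ a frame, that are flat.*
7. *$\mathcal E$ has enough points, and morphisms into $\mathcal E$ have pointwise right Kan extensions along all $\mathbf{Set}^I\to\mathrm{Sh}(\beta I)$.*
8. *$\mathcal E$ has enough points and representable ultraproducts.*
9. *$\mathcal E$ is stably compact.*

The implication (8)⇒(4) is a converse to Łoś's theorem for toposes. The last theorem settles the question about Stone–Čech embeddings.

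**Theorem C.**

(a) *If a geometric morphism between stably compact toposes preserves right Kan extensions along all $\mathbf{Set}^I\to\mathrm{Sh}(\beta I)$, then it preserves them along all flat morphisms.*

(b) *There is a localic topos $\mathcal T$ with enough points that is right Kan injective for all $\mathbf{Set}^I\to\mathrm{Sh}(\beta I)$, but is not a retract of a coherent topos. Moreover, morphisms into $\mathcal T$ have right Kan extensions along every geometric morphism.*

Thus the forgetful 2-functor $\mathsf{RInj}(\mathsf{Emb}_\flat)\to\mathsf{RInj}(\mathsf{Emb}_\beta)$ of [DL] is 2-fully faithful, and (7) describes its essential image. It is not a biequivalence, even on spatial toposes. Part (b) also gives a negative answer to the question of [DTY1] recalled above, and shows that "pointwise" cannot be removed from (3) or (7).

We use the comparison lemma and the theorems of Diaconescu, Deligne and Barr freely [MM]. The models for our arguments are the localic theory, the ultrafilter description of stably compact spaces [G], and the extra left adjoint in the theory of continuous categories [JJ].

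## 2. Proof of Theorem A

### 2.1. Preliminaries

A lex functor between toposes is a $\Lambda$-functor if and only if it sends $\Lambda$-covers to covers. In that case it preserves $\Lambda$-covers. For all rows but the second, this holds because a coproduct cocone is a cover by pairwise disjoint monomorphisms, and the empty family covers only $0$.

For the second row, a lex functor preserving countable covers preserves finite coproducts, images and countable unions. It therefore preserves generated equivalence relations, and hence coequalisers. Conversely, a lex functor preserving finite colimits preserves epimorphisms and, by Freyd's theorem [J3, D5.1], the natural numbers object $\coprod_{\mathbb N}1$. By taking fibres over that object, it preserves countable coproducts.

For a site $(D,J)$, the canonical functor $y:D\to\mathrm{Sh}(D,J)$ is dense. A cocontinuous functor $T$ on $\mathrm{Sh}(D,J)$ is therefore the left Kan extension of $Ty$, so
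$$\mathrm{Nat}(T,S)\cong\mathrm{Nat}(Ty,Sy)\quad\text{for every functor }S.\tag{2.1}$$

A 2-cell $hf\Rightarrow x$ corresponds to a transformation $\varepsilon:h^*\to f_*x^*$. It is a pointwise right Kan extension if and only if composition with $Q\varepsilon$ gives a bijection
$$\mathrm{Nat}(t^*,Qh^*)\longrightarrow\mathrm{Nat}(t^*,Qf_*x^*)\tag{2.2}$$
for all geometric morphisms $t:\mathcal H\to\mathcal E$ and all lex $Q:\mathcal M\to\mathcal H$. Indeed, the case $Q=1$ says that $h$ is a right Kan extension. The case $t=1$ is the mate of the map $\mathrm{Nat}(h_*,Q)\to\mathrm{Nat}(x_*,Qf_*)$ that defines pointwiseness. The general case follows from the case $t=1$ by replacing $Q$ with $t_*Q$.

### 2.2. The embedding

**Lemma 2.1.** *Any set of objects of a topos $\mathcal E$ is contained in an essentially small, generating, full subcategory $C$ with the following properties.*

* *$C$ is closed under finite limits, finite coproducts, subobjects and quotients.*
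* *If $X\to A$ is epic and $A\in C$, then some subobject of $X$ belonging to $C$ maps epimorphically to $A$.*

*Proof.* Choose a small generating full subcategory $G$ that contains the given objects and is closed under finite products. Let $\kappa$ be an infinite cardinal bounding the number of arrows of $G$. Let $C$ consist of the objects covered by at most $\kappa$ maps from objects of $G$.

Then $C$ is essentially small and is closed under finite products, finite coproducts and quotients. A subobject of $g\in G$ is covered by the arrows of $G$ that factor through it, so it lies in $C$. By pulling back covers, $C$ is closed under subobjects, and hence under finite limits.

Let $X\to A$ be epic, and choose a cover of $A$ by at most $\kappa$ maps $g\to A$ with $g\in G$. Each such $g$ is covered by those arrows $g'\to g$ of $G$ for which $g'\to A$ lifts to $X$. Choose one lift for each. There are at most $\kappa$ lifts in all, and the union of their images is the required subobject. ∎

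Fix such a $C$. Let $J_\Lambda$ be the topology on $C$ generated by the $\Lambda$-covers of $\mathcal E$ that lie in $C$, and put $\mathcal F=\mathrm{Sh}(C,J_\Lambda)$. By the comparison lemma, $\mathcal E$ is the topos of sheaves on $C$ for the topology of all covers. We obtain an embedding
$$j:\mathcal E\to\mathcal F,\qquad j_*X=\mathcal E(-,X)|_C,$$
which we call the *envelope* associated with $C$. Note that $y=j_*|_C$. We identify $j^*j_*$ with the identity.

**Proposition 2.2.** *The envelope $j$ is a $\Lambda$-embedding, and $\mathcal F$ is a $\Lambda$-topos.*

*Proof.* Let $(X_k\to X)$ be a $\Lambda$-cover, and let $A\to X$ be a map with $A\in C$. The pullback $(X_k\times_XA\to A)$ is a $\Lambda$-cover. We claim that it is refined by a $\Lambda$-cover lying in $C$.

In the two disjunctive cases it consists of subobjects of $A$, so it already lies in $C$. In the other cases, apply Lemma 2.1 to $\coprod_kX_k\times_XA\to A$ and intersect the resulting subobject with each summand. This gives a cover in $C$ with the same index set.

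Hence $(j_*X_k\to j_*X)$ is $J_\Lambda$-locally surjective, so it is a cover in $\mathcal F$. Thus $j_*$ is a $\Lambda$-functor. In particular, $y=j_*|_C$ sends the generating families of $J_\Lambda$ to $\Lambda$-covers. ∎

### 2.3. Retractions and extensions

The next proof uses the idempotent-splitting argument attributed to Paré in [ML, IV.1, Exercise 4].

**Lemma 2.3.** *If the envelope $j$ has a retraction, then $j^*$ has a lex left adjoint $\ell$ with invertible unit. Hence $\mathcal E$ is a coadjoint retract of $\mathcal F$.*

*Proof.* Let $r$ be a retraction, with $\eta:1\cong j^*r^*$. For $A\in C$, transpose $\eta_A^{-1}$ to a map $r^*j^*yA=r^*A\to yA$. By (2.1), these maps extend to $\varepsilon:r^*j^*\to1$. The equation $j^*\varepsilon\circ\eta j^*=1$ holds on representables, and hence everywhere. Define
$$\Phi:\mathcal E(B,j^*Y)\to\mathcal F(r^*B,Y),\qquad\Phi(\varphi)=\varepsilon_Y\circ r^*\varphi,$$
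$$\Psi:\mathcal F(r^*B,Y)\to\mathcal E(B,j^*Y),\qquad\Psi(\psi)=j^*\psi\circ\eta_B.$$
Then $\Psi\Phi=1$, and $\Phi\Psi$ is precomposition with $e_B$, where $e=\varepsilon r^*\circ r^*\eta$. So $e$ is an idempotent on $r^*$. Its splitting $\ell$ satisfies $\mathcal F(\ell B,Y)\cong\mathcal E(B,j^*Y)$ naturally.

As a retract of a lex functor, $\ell$ is lex. In the adjoint triple $\ell\dashv j^*\dashv j_*$ the functor $j_*$ is fully faithful, so $\ell$ is too. Thus the unit is invertible. ∎

**Proposition 2.4.** *Let $\mathcal E$ be a coadjoint retract of a $\Lambda$-topos, and let $P:\mathcal E\to\mathcal G$ be a $\Lambda$-functor to a topos. There are an inverse image functor $P^\natural:\mathcal E\to\mathcal G$ and a transformation $P^\natural\to P$ such that*
$$\mathrm{Nat}(T,QP^\natural)\longrightarrow\mathrm{Nat}(T,QP)$$
*is bijective for every inverse image functor $T:\mathcal E\to\mathcal H$ and every functor $Q:\mathcal G\to\mathcal H$.*

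*Proof.* Take $j:\mathcal E\to\mathrm{Sh}(D,J)$ into a $\Lambda$-topos, and a lex $\ell\dashv j^*$ with invertible unit. The functor $Pj^*y$ is lex and sends the generating families of $J$ to covers. By Diaconescu's theorem it extends to an inverse image functor $\bar P:\mathrm{Sh}(D,J)\to\mathcal G$. By (2.1) there is $\sigma:\bar P\to Pj^*$ with $\sigma y$ invertible.

Put $P^\natural=\bar P\ell$, with the transformation $\sigma\ell:P^\natural\to Pj^*\ell\cong P$. The adjunction gives bijections $\mathrm{Nat}(T,S\ell)\cong\mathrm{Nat}(Tj^*,S)$, natural in $S$. They identify the map in the statement with the map
$$\mathrm{Nat}(Tj^*,Q\bar P)\longrightarrow\mathrm{Nat}(Tj^*,QPj^*)$$
induced by $Q\sigma$. This is bijective by (2.1), since $Tj^*$ is cocontinuous and $Q\sigma y$ is invertible. ∎

*Proof of Theorem A.* The first assertion is Proposition 2.2.

(1)⇒(5). Extend the identity of $\mathcal E$ along an envelope and apply Lemma 2.3.

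(5)⇒(3). Proposition 2.4 for $P=f_*x^*$ gives (2.2).

(3)⇒(2). If $f$ is an embedding, take $Q=f^*$ in (2.2). The counit $f^*h^*\to f^*f_*x^*\cong x^*$ then induces bijections on transformations out of every inverse image functor. It is invertible by the Yoneda lemma.

The implications (2)⇒(1) and (5)⇒(4) are immediate. Finally, a $\Lambda$-topos satisfies (5), hence (1), and (1) passes to retracts. This gives (4)⇒(1). ∎

**From now on, $\Lambda$ is the coherent row.**

## 3. Stably compact toposes are retracts of coherent toposes

We record some immediate consequences of Definition 1.1.

* A composite is bounded if one of its factors is bounded.
* If $u$ is separating, then so is every composite $uv$.
* Images of bounded maps are bounded subobjects, and finite unions of bounded subobjects are bounded.
* If $A\to B$ is bounded and $(B_\lambda\to B)$ is a cover, then finitely many of the maps $A\times_BB_\lambda\to A$ cover $A$.

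In this section $\mathcal E$ is stably compact, and $j:\mathcal E\to\mathcal F$ is the envelope associated with some $C$. Thus $\mathcal F$ consists of the sheaves on $C$ for finite covers. We construct a left adjoint of $j^*$ and prove that it is lex.

For $Y\in\mathcal F$, put $\widetilde Y=j_*j^*Y$. This is the sheafification of $Y$ for the topology of all covers, so $Y\to\widetilde Y$ is locally injective and locally surjective for that topology.

Call a map in $C$ *good* if it factors in $C$ as
$$A_0\xrightarrow{w_1}A_1\xrightarrow{w_2}A_2\xrightarrow{w_3}A_3$$
with $w_1,w_3$ bounded and $w_2$ separating. By (S1), (S3) and the fact that $C$ generates, every object of $C$ is covered by good maps.

**Lemma 3.1.** *Let $Y\in\mathcal F$, and let $w:A\to B$ be a map in $C$.*

(a) *If $w$ is bounded and $s,s'\in Y(B)$ have the same image in $\widetilde Y(B)$, then $s|_A=s'|_A$.*

(b) *If $w$ is good and $s\in\widetilde Y(B)$, then $s|_A$ lifts to $Y(A)$.*

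*Proof.* (a) The sections agree on a cover of $B$, hence on a finite cover of $A$, hence on $A$.

(b) Factor $w$ as above, with $A=A_0$ and $B=A_3$. The section $s$ lifts to $Y$ on a cover of $A_3$, hence on a finite cover of $A_2$. Taking the coproduct of this finite cover gives an epimorphism $D\to A_2$ in $C$ and a lift $t\in Y(D)$ of $s|_D$.

Put $D_1=D\times_{A_2}A_1$. By (S1), $D_1$ is the directed union of its bounded subobjects, and their images have union $A_1$. Since $w_1$ is bounded, it factors through the image of one such subobject $D'$. Put $D_0=D'\times_{A_1}A_0$. Then $D_0\to A_0$ is epic and $D_0\to D_1$ is bounded.

Let $R=D_0\times_{A_0}D_0$. By (S2), the map $R\to D_1\times D_1$ is bounded. It equalises the two maps $D_1\times D_1\to A_1$. Since $w_2$ is separating, $R\to D_1\times_{A_2}D_1$ is bounded. Therefore $R\to D\times_{A_2}D$ is bounded.

The two restrictions of $t$ to $D\times_{A_2}D$ agree in $\widetilde Y$. By (a), they agree in $Y(R)$. So $t|_{D_0}$ descends to an element of $Y(A_0)$, and this element lifts $s|_{A_0}$. ∎

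**Lemma 3.2.** *The functor $j^*$ has a left adjoint $\ell$ with invertible unit $\eta$. For $A\in C$, let $\theta_A:\ell A\to yA$ be the transpose of $A=j^*yA$. Then, for maps in $C$:*

(a) *if $k:A\to B$ is bounded, then $yk$ factors through the image of $\theta_B$;*

(b) *if $w:A\to B$ is good, then $\ell w=\lambda\theta_A$ for some $\lambda:yA\to\ell B$.*

*Proof.* Let $(Y_i)$ be a small family in $\mathcal F$. The covers by good maps do not depend on $i$. By Lemma 3.1, the map $\prod Y_i\to\prod\widetilde Y_i$ is therefore locally injective and locally surjective for the topology of all covers. Its target is a sheaf for that topology, so $j^*$ preserves products.

Being lex, $j^*$ preserves all small limits. It is also accessible, so it has a left adjoint [AR, Theorem 1.66]. The unit is invertible because $j_*$ is fully faithful. It follows that $j^*\theta_B$ is invertible.

(a) The image $Z\subseteq yB$ of $\theta_B$ satisfies $\widetilde Z=yB$. So the sieve $Z$ contains a cover of $B$. The restrictions of $k$ to some finite cover of $A$ then lie in $Z$. Since $Z$ is a sheaf for finite covers, $k\in Z(A)$.

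(b) Apply Lemma 3.1(b) to $\eta_B\in\mathcal E(B,j^*\ell B)=\widetilde{\ell B}(B)$. We obtain $\lambda:yA\to\ell B$ with $j^*\lambda=\eta_Bw$. Both $\lambda\theta_A$ and $\ell w$ have transpose $\eta_Bw$, so they are equal. ∎

**Proposition 3.3.** *The functor $\ell$ is lex. Hence (9) implies (5).*

*Proof.* By Deligne's theorem $\mathcal F$ has enough points. It therefore suffices to show that $\mu=M\ell:\mathcal E\to\mathbf{Set}$ is lex for every point $M$ of $\mathcal F$. The functor $\mu$ is cocontinuous, so it preserves covers. The functor $\nu=My:C\to\mathbf{Set}$ is lex, and $\theta$ induces a transformation $\theta:\mu|_C\to\nu$.

We show that the category of pairs $(A,\alpha)$, with $A\in C$ and $\alpha\in\mu(A)$, is cofiltered. To *refine* a pair means to replace it by a pair mapping to it, precomposing any given maps out of $A$.

Since $\mu$ preserves covers, any $\alpha\in\mu(A)$ can be written as $wk\alpha''$, where $k:A''\to A'$ is bounded and $w:A'\to A$ is good. Put $z=\theta\alpha''\in\nu(A'')$. Then $wkz=\theta\alpha$, and Lemma 3.2(b) gives
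$$\gamma\in\mu(A')\ \text{ and }\ \theta\gamma=kz\quad\Longrightarrow\quad w\gamma=\alpha.\tag{3.1}$$

*Step 1: the category is nonempty.* The identity of $1$ is bounded, so $\mu(1)\to\nu(1)=1$ is surjective by Lemma 3.2(a).

*Step 2: any two pairs have a common refinement.* Given $(A_1,\alpha_1)$ and $(A_2,\alpha_2)$, choose $k_i,w_i,z_i$ as above. The map $k_1\times k_2$ is bounded. By Lemma 3.2(a), there is $\gamma\in\mu(A_1'\times A_2')$ with $\theta\gamma=(k_1z_1,k_2z_2)$. By (3.1), $w_i\pi_i\gamma=\alpha_i$ for $i=1,2$.

*Step 3: if $f,g:A\to B'$ satisfy $f\alpha=g\alpha$ and $u:B'\to B$ is separating, then $uf=ug$ after refinement.* Choose $k,w,z$ for $\alpha$, and put
$$K=\mathrm{Eq}(fwk,gwk)\subseteq A'',\qquad A^\circ=\mathrm{Eq}(ufw,ugw)\subseteq A'.$$
Since $\nu$ is lex, $z\in\nu(K)$. The map $K\to A'$ is bounded and equalises $fw$ and $gw$. Since $u$ is separating, $K\to A^\circ$ is bounded.

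By Lemma 3.2(a), the image of $z$ in $\nu(A^\circ)$ equals $\theta\gamma$ for some $\gamma\in\mu(A^\circ)$. By (3.1), the composite $A^\circ\to A'\to A$ sends $\gamma$ to $\alpha$. This composite equalises $uf$ and $ug$.

*Step 4: if $f,g:A\to B$ satisfy $f\alpha=g\alpha$, then $f=g$ after refinement.* Choose a cover $(u_\lambda:B_\lambda\to B)$ by separating maps in $C$. The objects $A\times_{B\times B}(B_\lambda\times B_{\lambda'})$ cover $A$. After refinement we may therefore assume $f=u_\lambda f'$ and $g=u_{\lambda'}g'$.

The functor $\mu$ preserves the coproducts and the coequaliser in
$$\coprod B_\lambda\times_BB_{\lambda'}\rightrightarrows\coprod B_\lambda\to B.$$
So there are indices $\lambda=\lambda_0,\dots,\lambda_n=\lambda'$ and elements $\xi_i\in\mu(B_{\lambda_{i-1}}\times_BB_{\lambda_i})$, for $1\le i\le n$, such that
$$f'\alpha=\pi_1\xi_1,\qquad\pi_2\xi_i=\pi_1\xi_{i+1},\qquad\pi_2\xi_n=g'\alpha.$$
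By Step 2, after refinement there are maps $(s_i,t_i):A\to B_{\lambda_{i-1}}\times_BB_{\lambda_i}$ sending $\alpha$ to $\xi_i$. Put $t_0=f'$ and $s_{n+1}=g'$. Then $t_i\alpha=s_{i+1}\alpha$ for $0\le i\le n$.

Applying Step 3 successively $n+1$ times, we arrange that $u_{\lambda_i}t_i=u_{\lambda_i}s_{i+1}$ for all these $i$. We also have $u_{\lambda_{i-1}}s_i=u_{\lambda_i}t_i$ by construction. Together these equations give $f=g$.

Thus $\mu|_C$ is a flat functor, and its cocontinuous extension to presheaves on $C$ is lex. That extension is $\mu\circ a$, where $a:\mathrm{Psh}(C)\to\mathcal E$ is sheafification. Restricting along the lex inclusion $\mathcal E\to\mathrm{Psh}(C)$ shows that $\mu$ is lex. ∎

## 4. From ultraproducts to stable compactness

We isolate a weak form of representability, which will follow from both (6) and (8). Below, $p$ is a point, the $N_s$ are ultraproducts of points, and $V$ is an ultrafilter on their index set.

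* **(U1)** Every ultraproduct has a limit, and any two of its limits admit morphisms to a third.
* **(U2)** Every transformation $p\to\int_VN_s$ factors through $\int_Vq_s$ for some limits $q_s\to N_s$.
* **(U3)** Let $q_s\to N_s$ be limits, and let $\alpha,\alpha':p\to\int_Vq_s$ become equal in $\int_VN_s$. Then there are morphisms of limits $q_s\to q_s'$ such that $\alpha$ and $\alpha'$ become equal in $\int_Vq_s'$.

**Lemma 4.1.** *Let $\mathcal E$ have enough points. Suppose that $u:A\to B$ factors through no member of a directed family $(B_\lambda)$ of subobjects of $B$. Then there are an ultraproduct $N$ and $a\in N(A)$ such that $ua\notin N(B_\lambda)$ for all $\lambda$.*

*Proof.* For each $\lambda$, choose a point $x_\lambda$ and $a_\lambda\in x_\lambda(A)$ with $ua_\lambda\notin x_\lambda(B_\lambda)$. Take an ultrafilter $U$ containing all the sets $\{\lambda':\lambda'\ge\lambda\}$. Put $N=\int_Ux_\lambda$ and $a=[a_\lambda]$. ∎

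**Lemma 4.2.** *Let $p$ be a point and $b\in p(B)$. There are maps $(u_s:A_s\to B)_{s\in S}$ and an ultrafilter $V$ on $S$ with the following properties.*

* *The element $b$ lies in the image of each $p(u_s)$.*
* *Any functors $M_s:\mathcal E\to\mathbf{Set}$ and elements $m_s\in M_s(A_s)$ determine a transformation $p\to\int_VM_s$ sending $b$ to $[u_sm_s]$. This construction is natural in the pairs $(M_s,m_s)$.*

*Proof.* The category of elements of $p|_C$ is cofiltered. By [AR, Theorem 1.5], we can therefore write $p=\operatorname{colim}_{s\in S}\mathcal E(A_s,-)$, where $S$ is a directed poset and the transition maps are $\pi_{sr}:A_s\to A_r$ for $s\ge r$. After restricting to the indices above a fixed one, $b$ is represented by compatible maps $u_s:A_s\to B$.

Let $V$ contain all the sets $\{s:s\ge r\}$. Send the element of $p(X)$ represented by $f:A_r\to X$ to $[f\pi_{sr}m_s]_{s\ge r}$. This is independent of the representative, and has the stated naturality. ∎

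**Proposition 4.3.** *A topos with enough points that satisfies (U1)–(U3) is stably compact.*

*Proof.* For an ultraproduct $N$, call an element of $N(B)$ *convergent* if it lies in the image of $q(B)$ for some limit $q\to N$. Call $u:A\to B$ *tame* if $ua$ is convergent for every $N$ and every $a\in N(A)$.

*Tame maps are bounded.* Suppose $B=\bigcup B_\lambda$ is a directed union. Points preserve this union, so every convergent element of $N(B)$ lies in some $N(B_\lambda)$. Now apply Lemma 4.1.

*Every object is covered by tame maps.* Suppose $B$ is not. Since there are enough points, there are a point $p$ and $b\in p(B)$ lying in the image of no tame map. Take $u_s$ and $V$ from Lemma 4.2. No $u_s$ is tame, so we may choose $N_s$ and $m_s\in N_s(A_s)$ with $u_sm_s$ not convergent.

These elements give a transformation $p\to\int_VN_s$ sending $b$ to $[u_sm_s]$. By (U2), $u_sm_s$ is convergent for $V$-almost all $s$. This is a contradiction. In particular, (S1) holds.

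*Bounded maps are tame.* A bounded map into $B$ factors through the union of the images of finitely many tame maps. Ultraproducts preserve finite covers, so the map is tame.

*Proof of (S2).* By (U1), the identity of $1$ is tame. Also by (U1), a pair of convergent elements of $N(B)$ and $N(B')$ is a convergent element of $N(B\times B')$. So products of tame maps are tame.

*Proof of (S3).* Suppose $B$ is not covered by separating maps. Choose a point $p$ and $b\in p(B)$ lying in the image of no separating map. Take $u_s$ and $V$ from Lemma 4.2.

No $u_s$ is separating. So there are a bounded map $k_s:K_s\to K_s'$ and maps $f_s,g_s:K_s'\to A_s$ with $f_sk_s=g_sk_s$, such that
$$K_s\longrightarrow E_s:=\mathrm{Eq}(u_sf_s,u_sg_s)$$
is not bounded. This map is not tame. Choose $N_s$ and $z_s\in N_s(K_s)$ whose image in $N_s(E_s)$ is not convergent. Since $k_s$ is tame, there are a limit $q_s\to N_s$ and $w_s\in q_s(K_s')$ mapping to $k_sz_s$.

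By Lemma 4.2, the families $(f_sw_s)$ and $(g_sw_s)$ determine transformations $\alpha,\alpha':p\to\int_Vq_s$. They become equal in $\int_VN_s$, because $f_sk_sz_s=g_sk_sz_s$. By (U3), after replacing $q_s$ by $q_s'$ and $w_s$ by its image, we may assume $\alpha=\alpha'$.

Evaluating at $b$ gives $u_sf_sw_s=u_sg_sw_s$ for some $s$. Hence $w_s\in q_s(E_s)$. Since $N_s(E_s)\to N_s(K_s')$ is injective, $w_s$ maps to the image of $z_s$ in $N_s(E_s)$. That image is therefore convergent, a contradiction. ∎

## 5. Localic tests and the proof of Theorem B

For a frame $L$, the topos $\mathrm{Sh}(\mathrm{Idl}\,L)$ consists of the sheaves on $L$ for finite covers. The direct image of the embedding $i:\mathrm{Sh}(L)\to\mathrm{Sh}(\mathrm{Idl}\,L)$ is the inclusion. Every prime filter of $L$ gives a point of $\mathrm{Sh}(\mathrm{Idl}\,L)$, whose stalk is the colimit of sections over the filter.

**Lemma 5.1.** *Suppose that every cover of an element of $L$ has a refinement that is a union of finitely many pairwise disjoint families. Then $i$ is flat.*

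*Proof.* Let $(X_k\to X)$ be a finite cover in $\mathrm{Sh}(L)$, and let $s\in X(a)$. There is a cover of $a$ on each member of which $s$ lifts to some $X_k$. Refine it into finitely many disjoint families, and subdivide each family according to $k$. The lifts glue over each of the resulting families. So $s$ lifts on a finite cover of $a$. Thus $i_*$ preserves finite covers. ∎

The lemma applies to complete Boolean algebras, where flatness is already known (see [DL]). In particular it applies to power sets, which give the embeddings $\mathbf{Set}^I\to\mathrm{Sh}(\beta I)$.

**Lemma 5.2.** *Assume (6). Let $(N_s)_{s\in S}$ be ultraproducts, let $V$ be an ultrafilter on $S$, and put $N=\int_VN_s$. Let $m,n\ge0$ be integers. Suppose that for $s\in S$, $1\le a\le m$ and $1\le b\le n$ we are given*

* *limits $q_{s,a}\to N_s$ and $p_b\to N$;*
* *transformations $\alpha_{ab}:p_b\to\int_Vq_{s,a}$ over $N$.*

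*Then there are limits $t_s\to N_s$, morphisms of limits $c_{s,a}:q_{s,a}\to t_s$, and transformations $\delta_b:p_b\to\int_Vt_s$ over $N$, such that*
$$\delta_b=\Big(\int_Vc_{s,a}\Big)\circ\alpha_{ab}\qquad\text{for all }a,b.$$

*Proof.* We encode the data as a geometric morphism from a space and extend it.

*The space.* Write $N_s=\int_{U_s}x_k$, where $U_s$ is an ultrafilter on a set $I_s$ and the $I_s$ are pairwise disjoint. Put
$$Y=\coprod_sI_s\ \sqcup\ (S\times\{1,\dots,m\})\ \sqcup\ \{1,\dots,n\}.$$
Declare $O\subseteq Y$ open if it satisfies the following two conditions.

* If $(s,a)\in O$, then $O\cap I_s\in U_s$.
* If $b\in O$, then for $V$-almost all $s$ we have $O\cap I_s\in U_s$ and $(s,a)\in O$ for all $a$.

Any open cover of an open set is refined by a union of $1+m+n$ disjoint families. One family consists of singletons in $\coprod I_s$. For each $a$, one family consists of sets $\{(s,a)\}\cup I_s'$ with $I_s'\in U_s$, at most one for each $s$. For each $b$, one family consists of at most one neighbourhood of $b$. By Lemma 5.1, the embedding $i:\mathrm{Sh}(Y)\to\mathrm{Sh}(\mathrm{Idl}\,\mathcal O(Y))$ is flat.

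*The morphism.* For $B\in\mathcal E$ we define a sheaf $x^*B$ on $Y$. Consider families $z$ indexed by an open set $O$, with components
$$z_k\in x_k(B),\qquad z_{s,a}\in q_{s,a}(B),\qquad z_b\in p_b(B).$$
When $O\cap I_s\in U_s$, write $z^s=[z_k]\in N_s(B)$. A section of $x^*B$ over $O$ is such a family satisfying, at all points $(s,a)$ and $b$ of $O$,
$$z_{s,a}\mapsto z^s\in N_s(B),\qquad z_b\mapsto[z^s]\in N(B),\qquad\alpha_{ab}(z_b)=[z_{s,a}]\ \text{ for all }a.\tag{5.1}$$
These conditions are local, so they define a sheaf, functorially in $B$.

We claim that evaluation identifies the stalks of $x^*B$ with $x_k(B)$, $q_{s,a}(B)$ and $p_b(B)$. By (5.1), the set on which two sections agree is open. This gives injectivity. Surjectivity at $k$ is clear, and at $(s,a)$ it follows by choosing a representative of the image in $N_s(B)$.

Given $z_b$, choose representatives $(z^s)$ of its image in $N(B)$ and $(z_{s,a})$ of $\alpha_{ab}(z_b)$. The $\alpha_{ab}$ lie over $N$ and there are finitely many $a$. Hence for $V$-almost all $s$ we have $z_{s,a}\mapsto z^s$ for all $a$. Choosing a representative of each such $z^s$ gives a section near $b$. This proves the claim.

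Since its stalks are points of $\mathcal E$, the functor $x^*$ is the inverse image of a geometric morphism $x:\mathrm{Sh}(Y)\to\mathcal E$.

*The extension.* By (6) there is $t$ with $ti\cong x$. The transpose $\tau:t^*\to i_*x^*$ of this isomorphism is bijective on stalks at points of $Y$.

The open sets $O$ with $O\cap I_s\in U_s$ form a prime filter $\mathfrak p_s$. Let $t_s$ be the point of $\mathcal E$ given by the stalk of $t^*$ at $\mathfrak p_s$. For a section $\sigma$ of $t^*B$ over a member of $\mathfrak p_s$, write $\sigma^s\in t_s(B)$ for its germ. Define
$$t_s\to N_s:\ \sigma^s\mapsto(\tau\sigma)^s,\qquad c_{s,a}:\ (\tau\sigma)_{s,a}\mapsto\sigma^s,\qquad\delta_b:\ (\tau\sigma)_b\mapsto[\sigma^s].$$
In the last two formulas, $\sigma$ is a section near $(s,a)$ or $b$ respectively. These two maps are well defined because $\tau$ is bijective on stalks, every neighbourhood of $(s,a)$ lies in $\mathfrak p_s$, and every neighbourhood of $b$ lies in $\mathfrak p_s$ for $V$-almost all $s$.

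All three maps are natural in $B$. The three conditions (5.1), applied to $z=\tau\sigma$, are exactly the required compatibilities. ∎

**Proposition 5.3.** *If $\mathcal E$ satisfies (6), then it has enough points and satisfies (U1)–(U3).*

*Proof.* The first assertion follows as in [DL, Proposition 1.3.8]. By Barr's theorem there is a surjection $\mathrm{Sh}(L)\to\mathcal E$ with $L$ a complete Boolean algebra. Its extension to $\mathrm{Sh}(\mathrm{Idl}\,L)$ is a surjection from a topos with enough points.

For (U1), apply Lemma 5.2 with $S$ a singleton, $n=0$, and $m=0$ or $m=2$. For (U2), take $m=0$ and $n=1$.

For (U3), take $m=n=2$, with $q_{s,a}=q_s$, $p_b=p$, and
$$\alpha_{11}=\alpha_{21}=\alpha_{12}=\alpha,\qquad\alpha_{22}=\alpha'.$$
Writing $c_a=\int_Vc_{s,a}$, we obtain
$$c_2\alpha=\delta_1=c_1\alpha=\delta_2=c_2\alpha'.$$
So the morphisms $c_{s,2}:q_s\to t_s$ are as required. ∎

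*Proof of Theorem B.* Clearly (1) implies (6). Propositions 5.3 and 4.3 give (6)⇒(9), and Proposition 3.3 gives (9)⇒(5).

Assume (1)–(5). A retraction from a coherent topos is a surjection, so $\mathcal E$ has enough points by Deligne's theorem. The Stone–Čech embeddings are flat, so (3) gives (7).

Assume (7), and let $N_s=\int_{U_s}x_k$, for $s\in S$, be ultraproducts. By taking the disjoint union of their index sets, we regard all the $U_s$ as ultrafilters on one set $I$. Let $h$ be the pointwise right Kan extension of $x=(x_k):\mathbf{Set}^I\to\mathcal E$ along $i:\mathbf{Set}^I\to\mathrm{Sh}(\beta I)$.

Let $Q_s$ be the stalk functor at $U_s$, so that $Q_si_*x^*=N_s$. By (2.2) with $Q=Q_s$, the map $Q_sh^*\to N_s$ is a terminal limit. By (2.2) with the lex functor $Q=\int_VQ_s$, the maps in Definition 1.2 are bijective. Thus (8) holds.

Finally, (8) implies (U1)–(U3), by using the terminal limits. So (8) implies (9) by Proposition 4.3. ∎

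## 6. Proof of Theorem C

### 6.1. Morphisms

Let $g:\mathcal E\to\mathcal E'$ be as in part (a). Choose $C'\subseteq\mathcal E'$ and $C\subseteq\mathcal E$ as in Lemma 2.1, with $g^*C'\subseteq C$. Let $j:\mathcal E\to\mathcal F$ be the envelope associated with $C$. By Proposition 3.3, we may use this envelope in the construction of Proposition 2.4.

For a $\Lambda$-functor $P$ on $\mathcal E$, let
$$\gamma_P:P^\natural g^*\to(Pg^*)^\natural$$
be the unique transformation over $Pg^*$. For $P=f_*x^*$ this is the comparison $g\circ\mathrm{ran}_fx\Rightarrow\mathrm{ran}_f(gx)$. We show that every $\gamma_P$ is invertible, using two observations.

* If $T$ is an inverse image functor, then $\gamma_{TP}\cong T\gamma_P$. Indeed, Proposition 2.4 with $Q=T$ gives $(TP)^\natural\cong TP^\natural$, and likewise for $Pg^*$.
* If $P\to P_1$ is invertible on $C$, then $\gamma_P\cong\gamma_{P_1}$. This follows from (2.1) for $C$ and $C'$ and the universal property of $(-)^\natural$.

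The functor $j_*$ is a $\Lambda$-functor, and $\sigma j_*:\bar Pj_*\to P$ is invertible on $C$. Hence
$$\gamma_P\cong\bar P\gamma_{j_*}\qquad\text{for every }P.$$
Every ultraproduct $N$ is a stalk of some $i_*x^*$, with $i$ a Stone–Čech embedding. By the hypothesis and the first observation, $\gamma_N\cong\bar N\gamma_{j_*}$ is invertible.

It remains to show that the points $\bar N$ of $\mathcal F$ are jointly conservative. For this it suffices that they detect proper subobjects of representables. A proper subobject $Z\subset yA$ is the directed union of the $yA_\lambda$, where $A_\lambda$ runs through the subobjects of $A$ whose inclusions belong to the sieve $Z$. None of these is $A$. Lemma 4.1, applied to the identity of $A$, gives $N$ with
$$\bar NZ=\bigcup_\lambda N(A_\lambda)\ne N(A)=\bar N(yA).$$
So $\gamma_{j_*}$ is invertible, and hence so is every $\gamma_P$. ∎

### 6.2. The counterexample

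Let $\mathcal T$ classify the propositional geometric theory with a symbol $p_s$ for each finite sequence $s$ of natural numbers, and axioms
$$p_s\ \dashv\vdash\ \bigvee_{n\in\mathbb N}p_{s^\frown n}.$$
Its set-based models are the possibly empty trees on $\mathbb N$ without leaves. The topos $\mathcal T$ is localic. It has enough points, because the classifying topos of any countable geometric theory does [MR, Theorem 6.2.4].

For a topos $\mathcal G$, the category of morphisms $\mathcal G\to\mathcal T$ is equivalent to the poset of families $(V_s)$ of subterminal objects with $V_s=\bigcup_nV_{s^\frown n}$. This poset is closed under arbitrary componentwise unions, and inverse images preserve these unions. So precomposition with any geometric morphism has a right adjoint. That is, all right Kan extensions exist.

For an open embedding $\mathcal G/W\to\mathcal G$, precomposition is surjective, because a model in $\mathcal G/W$ is a model in $\mathcal G$ with all $V_s\subseteq W$. A surjective left adjoint between posets has identity counit. Hence $\mathcal T$ is right Kan injective for all open embeddings. These include $\mathbf{Set}^I\to\mathrm{Sh}(\beta I)$.

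Suppose that $\mathcal T$ satisfied (S1). Every subterminal object is a union of finite meets of the symbols, and $p_\emptyset\ne0$. So some $W=p_{s_1}\wedge\dots\wedge p_{s_m}$ would be a bounded subobject of $p_\emptyset$. Choose $d$ greater than the lengths of all the $s_i$. Since $p_\emptyset=\bigvee_{|t|=d}p_t$, we would have
$$W\le p_{t_1}\vee\dots\vee p_{t_k}$$
for finitely many sequences $t_1,\dots,t_k$ of length $d$.

Choose a number $n$ occurring in none of the $t_l$. Consider the tree of all initial segments of the infinite sequences $s_i{}^\frown(n,n,\dots)$. It is a model satisfying $W$. Each of its nodes of length $d$ ends in $n$, so it satisfies none of the $p_{t_l}$. This is a contradiction.

Thus (S1) fails, and by Theorem B the topos $\mathcal T$ is not a retract of a coherent topos. ∎

## 7. Two remarks on sharpness

**Enough points are needed in (7) and (8).** Sheaves on a nontrivial atomless complete Boolean algebra form a topos without points. It satisfies the remaining parts of (7) and (8) trivially, but it is not a retract of a coherent topos.

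**Axiom (S3) is not redundant.** It holds in every localic topos, because a map with subterminal domain is separating. It does not follow from (S1) and (S2) in general.

To see this, let $D$ be the category of finitely generated free modules over a commutative ring $R$ that is not coherent. In $\mathrm{Psh}(D)$, a map is bounded exactly when it factors through a finitely generated subpresheaf. Since $D$ has finite products, (S1) and (S2) hold.

Every cover of $yR$ contains a split epimorphism. So (S3) would make the identity of $yR$ separating. For a linear map $f:R^n\to R$, the inclusion of $K=\mathrm{Eq}(yf,y0)$ in $yR^n$ is bounded. The identity of $K$ would then be bounded, so the sieve $K$, and hence the module $\ker f$, would be finitely generated. As $f$ is arbitrary, $R$ would be coherent.
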